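\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\mathbb H^2}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\wM}{\widetilde M}

\title{The topology of constant mean curvature surfaces\\ in a slab of $\hr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $0<H<\frac12$ we determine which open orientable surfaces can be embedded with constant mean curvature $H$ in a horizontal slab of $\hr$. A proper embedding exists if and only if the surface has no annular end. A complete injective immersion always exists, even for the plane, and it can be taken stable and of bounded curvature. Hence the Slab Theorem and the Halfspace Theorem of Hauswirth, Menezes and Rodr\'iguez fail when properness is weakened to completeness.
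\end{abstract}

\section{Introduction}

The value $\frac12$ divides the theory of surfaces of constant mean curvature $H>0$ in $\hr$, or $H$-surfaces. Above it there are rotational spheres. For $0<H\le\frac12$ their place is taken by entire rotational graphs whose height tends to infinity~\cite{NSST}. These graphs exclude both compact $H$-surfaces and entire $H$-graphs of bounded height, and one is led to ask which $H$-surfaces can lie in a slab $\mathcal S_L=\hh\times[0,L]$ at all. Minimal surfaces in slabs of height less than $\pi$ were studied by Collin, Hauswirth and Rosenberg~\cite{CHR}.

Hauswirth, Menezes and Rodr\'iguez~\cite{HMR} found a topological obstruction for $0<H\le\frac12$. Their Slab Theorem says that an $H$-surface with a properly embedded annular end lies in no slab. Their Halfspace Theorem says that a properly embedded $H$-surface of finite topology in $\hh\times[0,+\infty)$ is a vertical graph. Manzano and Torralbo~\cite{MT} had constructed periodic $H$-surfaces in a slab, but these were only known to be immersed, and the sharpness of the Slab Theorem was left open in~\cite{HMR}. We prove that for $H<\frac12$ there is no other obstruction. Open surfaces are understood to be connected.

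\begin{theorem*}[Proper Realization Theorem]
For every $0<H<\frac12$ there is $L>0$ such that an open orientable surface is diffeomorphic to a properly embedded $H$-surface in $\mathcal S_L$ if and only if it has no annular end.
\end{theorem*}

The second question is whether properness is needed. As is customary in this problem (see for instance~\cite{MeT1}), a surface that is not assumed proper is called \emph{embedded} if it is injectively immersed. In $\R^3$, complete embedded surfaces of finite topology and constant mean curvature are proper, by Colding and Minicozzi~\cite{CM} and Meeks and Tinaglia~\cite{MeT2}. In $\hr$ there are complete non-proper embedded planes, due to Rodr\'iguez and Tinaglia~\cite{RT} for $H=0$ and to Coskunuzer, Meeks and Tinaglia~\cite{CMT} for $0<H<\frac12$. The latter spiral between two rotational annuli, so they lie in no horizontal halfspace. They leave open whether the theorems of~\cite{HMR} hold for complete surfaces. We show that both theorems fail, and that no topological restriction survives.

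\begin{theorem*}[Complete Realization Theorem]
For every $0<H<\frac12$ there is $L>0$ such that every open orientable surface admits a complete injective immersion into $\mathcal S_L$ which has constant mean curvature $H$, has bounded second fundamental form and is stable.
\end{theorem*}

Both theorems rest on one example, a properly embedded periodic $H$-surface $M$ of genus zero in a slab which is \emph{strictly stable}. Its compact quotient is unstable, because the angle function changes sign. Stability is recovered on $M$ because the covering group is not amenable, a phenomenon familiar from the work of Brooks~\cite{Br} and Sullivan~\cite{Su}. For the first theorem we join copies of $M$ by small catenoidal necks. For the second we separate the sheets of a covering of $M$. This follows the idea of~\cite{CMT}, with the cyclic group used there replaced by a free group of infinite rank.

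Our methods do not apply to $H=\frac12$. Also, the immersions of the second theorem accumulate on themselves, and we do not know whether they can be replaced by homeomorphisms onto their images.

\section{Preliminaries}

We fix $0<H<\frac12$, put $h=2H$, and define $\rho>0$ by $\tanh\rho=h$. The height function is $t$. The letters $c,C$ denote positive constants, $a\asymp b$ means $cb\le a\le Cb$, and $\alpha\in(0,1)$ is a fixed H\"older exponent.

\subsection{Normal graphs and stability}

Consider a surface in the product of a hyperbolic surface with $\R$, with unit normal $N$, second fundamental form $A$ and angle function $\nu=\langle N,\partial_t\rangle$. Its Jacobi operator is
\[
\cL=\Delta+q,\qquad q=|A|^2+\nu^2-1 .
\]
We orient $H$-surfaces by their mean curvature vector. On an $H$-surface, solutions of $\cL v=0$ are called Jacobi fields. Examples are $\nu$ and the normal component of any other Killing field. The surface is \emph{stable} if $\int(|\nabla f|^2-qf^2)\ge\lambda\int f^2$ for all compactly supported $f$ with $\lambda=0$, and \emph{strictly stable} if this holds with some $\lambda>0$.

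The normal graph of $f$ is the map $p\mapsto\exp_p(f(p)N(p))$, and $\cH(f)$ denotes twice its mean curvature. If $A$ and its derivatives are bounded, then $\cH(f)=\cH(0)+\cL f+Q(f)$ with $Q(0)=0$, and for $f_1,f_2$ small in $C^{2,\alpha}$ we have on every unit ball
\begin{equation}\label{quad}
\|Q(f_1)-Q(f_2)\|_{C^\alpha}\le C\big(\|f_1\|_{C^{2,\alpha}}+\|f_2\|_{C^{2,\alpha}}\big)\|f_1-f_2\|_{C^{2,\alpha}} .
\end{equation}
A function on a surface with a horizontal plane of symmetry is \emph{even} if it is invariant under the reflection.

\subsection{A Jenkins--Serrin graph over a pair of pants}

Let $S$ be the complete hyperbolic surface whose convex core is a pair of pants with three boundary geodesics of length
\[
\ell=\tfrac{2\pi}{3}\sinh\rho .
\]
The core has area $2\pi$. The three funnels have metric $ds^2+\cosh^2\!s\,d\theta^2$, with $s\ge0$ and $\theta\in\R/\ell\mathbb Z$. Let $\Omega$ and $\Omega'$ be the unions of the core with $\{s<\rho\}$ and with $\{s<\rho+1\}$, respectively. The curves of $\partial\Omega$ have geodesic curvature $h$, so $\partial\Omega\times\R$ is an $H$-surface. On it $q=h^2-1<0$.

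The next result is of the type proved by Giusti~\cite{Gi} and by Eichmair and Metzger~\cite{EM}. We give a short proof using a capillary regularization, as in~\cite{EM}. For the compactness, density and regularity properties of minimizing boundaries, see~\cite{Ma}.

\begin{proposition}\label{graph}
There is a properly embedded $H$-graph $\Sigma_\infty\subset S\times\R$ over $\Omega$ with $\nu>0$ and height bounded below. Above some height it is the normal graph over $\partial\Omega\times\R$ of a function that tends to zero, with all its derivatives, as $t\to+\infty$.
\end{proposition}

\begin{proof}
For $E\subset\overline{\Omega'}$ put $\cF(E)=|\partial E|-h|E|$, where the perimeter is taken in $S$. We first show that $\cF\ge0$, with equality only for $\emptyset$ and $\Omega$.

Let $E$ be a minimizer. Since $\operatorname{div}\partial_s=\tanh s>h$ outside $\overline\Omega$, the divergence theorem gives $\cF(E\cap\Omega)<\cF(E)$ unless $E\subset\Omega$. So $E$ is an unconstrained local minimizer, and $\partial E$ consists of simple closed curves of curvature $h$ towards $E$. Such a curve lifts to a curve of $\hh$ at constant distance $\rho$ from a geodesic. It is therefore essential, hence homotopic to one of the three boundary geodesics, and its length is $\ell\cosh\rho$. By the Gauss--Bonnet formula, a component $E'$ of $E$ with $k$ boundary curves satisfies
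\[
\cF(E')=(1-h^2)|\partial E'|+2\pi h\,\chi(E')=2\pi h\big(\tfrac k3+\chi(E')\big).
\]
This is positive for an annulus. The only other possibility is a pair of pants, which must be $\Omega$, and $\cF(\Omega)=0$. This proves the assertion.

For $\ve>0$ consider the problem
\[
\operatorname{div}\frac{\nabla u_\ve}{\sqrt{1+|\nabla u_\ve|^2}}=h+\ve u_\ve\ \text{ in }\Omega',\qquad u_\ve=0\ \text{ on }\partial\Omega'.
\]
The maximum principle gives $-h/\ve\le u_\ve\le0$, so the right-hand side lies in $[0,h]$. The curvature of $\partial\Omega'$ exceeds $h$, so the standard gradient estimates give a smooth solution. We multiply the equation by $u_\ve$, integrate by parts, and use $p^2/\sqrt{1+p^2}\ge p-1$ and the coarea formula. This yields
\begin{equation}\label{coarea}
\int_{-\infty}^0\cF(\{u_\ve<t\})\,dt+\ve\int_{\Omega'}u_\ve^2\le|\Omega'| .
\end{equation}
In particular $\ve u_\ve\to0$ in $L^2$.

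Let $t_\ve=\sup\{t\le0:|\{u_\ve<t\}|\le\frac12|\Omega|\}$. The epigraph of $u_\ve-t_\ve$ locally minimizes perimeter minus the integral of $h+\ve u_\ve$. A subsequence of these epigraphs therefore converges to an open set $W\subset\Omega'\times\R$ that locally minimizes perimeter minus $h$ times volume. Its boundary is a smooth $H$-surface with $\nu\ge0$, and its horizontal slices $W_t$ increase with $t$.

By~\eqref{coarea} and lower semicontinuity, the limit of $W_t$ as $t\to-\infty$ is a minimizer of $\cF$ of area at most $\frac12|\Omega|$, so it is empty. By the density estimate, $\overline W$ contains no vertical line of $\Omega'\times\R$. Since $\cL\nu=0$, the strong maximum principle now gives $\nu>0$. Thus $\partial W$ is a smooth graph over $\bigcup_tW_t$.

There is no smooth $H$-graph over $\Omega'$, since integrating its equation over $\Omega$ would give $h|\Omega|<|\partial\Omega|$. Hence $t_\ve\to-\infty$. By~\eqref{coarea} again, the limit of $W_t$ as $t\to+\infty$ is a minimizer of area at least $\frac12|\Omega|$, so it is $\Omega$. The downward translates of $W$ thus converge to $\Omega\times\R$, and the upward translates converge to the empty set. All of them are minimizers contained in $\Omega\times\R$, so their boundaries converge smoothly and with multiplicity one. We take $\Sigma_\infty=\partial W$.
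\end{proof}

\subsection{A strictly stable surface in a slab}

\begin{proposition}\label{block}
There is a properly embedded, strictly stable $H$-surface $M\subset\hr$, symmetric with respect to $\{t=0\}$, with the following properties.
\begin{enumerate}
\item[(i)] $M$ is the preimage of a closed surface in $(\hh/\Gamma)\times\R$, where $\hh/\Gamma$ is a pair of pants with three funnels. This closed surface is a bigraph over a compact pair of pants $\Pi$ whose interior contains the convex core.
\item[(ii)] The function $\nu$ vanishes only on $M\cap\{t=0\}$. Along this set $A$ is positive definite, and the geodesic curvature in $\hh$ lies in $(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t_0$ so large that $\Sigma_\infty\cap\{t\le t_0\}$ is a pair of pants and $q\le-\frac34(1-h^2)$ above it. For large $T$, cut off the normal graph of Proposition~\ref{graph} between the heights $T-2$ and $T-1$, and reflect the part below $\{t=T\}$ in that slice. We obtain a closed embedded surface $\Sigma_T$. Its geometry and the width of a tubular neighborhood are controlled independently of $T$, and $\|\cH(0)-h\|_{C^\alpha}\le\ve_T$ for some positive numbers $\ve_T\to0$.

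Fix a smooth function $\zeta\ge0$, not identically zero, with support in $\Sigma_\infty\cap\{t<t_0\}$. Extend it evenly to $\Sigma_T$.

\begin{claim}\label{lin}
For large $T$, the map $(f,\mu)\mapsto\cL f+\mu\zeta$ is an isomorphism from
\[
\Big\{f\in C^{2,\alpha}(\Sigma_T)\text{ even}:\ \int\zeta f=0\Big\}\times\R
\]
onto the even functions in $C^\alpha(\Sigma_T)$. Its inverse is bounded independently of $T$.
\end{claim}

The map has index zero, so it suffices to prove an a priori bound. If the bound fails, the Schauder estimates give $T_n\to\infty$ and $(f_n,\mu_n)$ with $\sup|f_n|+|\mu_n|=1$ and $\cL f_n+\mu_n\zeta\to0$. Since $q\le-c$ on the cylindrical part, $\sup|f_n|\le\sup_{t\le t_0}|f_n|+o(1)$. In the limit we get $(f,\mu)\ne(0,0)$ on $\Sigma_\infty$, with $f$ bounded, $\cL f+\mu\zeta=0$ and $\int\zeta f=0$.

We may assume $\mu\ge0$. Let $m=\min_{t\le t_0}f/\nu$. The bounded supersolution $f-m\nu$ is nonnegative for $t\le t_0$. As $q\le-c$ for $t\ge t_0$, the Omori--Yau maximum principle shows that it is nonnegative everywhere. It has a zero, so it vanishes identically. Hence $\mu=0$, and $\int\zeta f=0$ gives $m=0$. This contradiction proves Claim~\ref{lin}.

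\medskip

We remove the term $\mu\zeta$ by varying the hyperbolic structure. Let $g_\sigma$, for $|\sigma|$ small, be a smooth family of hyperbolic metrics on $S$ such that $g_0$ is the given metric and $g_\sigma=ds^2+(1+\sigma)^2\cosh^2\!s\,d\theta^2$ on the funnels. We form normal graphs over $\Sigma_T$ as before, and let $\cH_\sigma(f)$ be twice their mean curvature in $g_\sigma+dt^2$. By Claim~\ref{lin}, \eqref{quad} and the contraction principle, there is a solution of
\[
\cH_\sigma(f)+\mu\zeta=h,\qquad \|f\|_{C^{2,\alpha}}+|\mu|\le C(\ve_T+|\sigma|),
\]
with $f$ even, depending continuously on $\sigma$.

The lower half of this graph meets $\{t=T\}$ orthogonally along the boundary of a domain $\Pi$, given by $s=\rho-f$. On the lower half, $\Delta t=(h-\mu\zeta)\nu$ and $\int\nu=|\Pi|$. Therefore
\[
-\mu\int\zeta\nu=|\partial\Pi|-h|\Pi|=2\pi h\sigma+O\big((\ve_T+|\sigma|)^2\big).
\]
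Here all quantities refer to $g_\sigma$. The main term is $3(1+\sigma)\ell/\cosh\rho-2\pi h$, and there is no term linear in $f$ because $\{s=\rho\}$ has curvature $h$ for every $\sigma$. For large $T$ the right-hand side has opposite signs at $\sigma=\pm\ve_T$. Since $\int\zeta\nu>0$, we get $\mu=0$ for some $|\sigma|<\ve_T$.

This gives a closed embedded $H$-surface $\Sigma$ in $(S,g_\sigma)\times\R$. By Alexandrov reflection in horizontal slices it is a bigraph over $\Pi$, with $\nu>0$ on the open lower half. The Hopf lemma gives $A(\partial_t,\partial_t)=-\partial_t\nu>0$ along $\{t=T\}$. The other principal curvature there is the curvature of $\partial\Pi$, which is close to $h$. So the preimage $M$ of $\Sigma$ satisfies (i) and (ii) after a vertical translation, which we make at the end of the proof.

\begin{claim}\label{stab}
For large $T$, $M$ is strictly stable.
\end{claim}

Write $I(f)=\int(|\nabla f|^2-qf^2)$. We first work on the preimage of $\Sigma_\infty$ in $\hr$, where $I(f)=\int\nu^2|\nabla(f/\nu)|^2$. Its part $Y$ below the height $t_0$ is the universal cover of a compact pair of pants. Thus $\nu\asymp1$ on $Y$, and $Y$ is tiled by congruent compact discs arranged as the vertices of a $4$-regular tree. Finitely supported functions on this tree satisfy
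\[
\sum_{\text{edges }xy}(a_x-a_y)^2\ge(4-2\sqrt3)\sum_xa_x^2 .
\]
We apply this to the averages of $f/\nu$ on the tiles, and use the Poincar\'e inequality on pairs of adjacent tiles. It follows that $I(f)\ge c\int_Yf^2$. Since $q\le-c$ outside $Y$, we also have $I(f)\ge c\|f\|^2_{W^{1,2}}-C\int_Yf^2$. Combining the two,
\begin{equation}\label{coerc}
I(f)\ge c\|f\|_{W^{1,2}}^2 .
\end{equation}

Now $\Sigma\cap\{t<\frac32T\}$ can be identified with a domain of $\Sigma_\infty$ so that the metrics and the potentials $q$ are uniformly close when $T$ is large. Hence~\eqref{coerc} holds on $M\cap\{t<\frac32T\}$ with a constant independent of $T$. By symmetry it also holds on $M\cap\{t>\frac12T\}$. Choose $\eta_1(t),\eta_2(t)$ supported in these two regions, with $\eta_1^2+\eta_2^2=1$ and $|\eta_i'|\le C/T$. Then
\[
I(f)=\sum_i\Big(I(\eta_if)-\int|\nabla\eta_i|^2f^2\Big)\ge\big(c-CT^{-2}\big)\int f^2 .
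\]
This proves Claim~\ref{stab} and the proposition.
\end{proof}

From now on $M$ is fixed. We work in the slab $|t|\le\max_M|t|+1$, whose height is the number $L$ of both theorems.

Two disjoint arcs cut $\Pi$ into a disc. Accordingly $M$ is a union of \emph{tiles} $xD$, $x\in\Gamma$, where $D$ is a compact sphere with four holes. The tiles are glued along circles in the pattern of the Cayley tree of the free group $\Gamma$. So $M$ has genus zero, and its ends correspond to the points of the limit set of $\Gamma$, a Cantor set in $\partial_\infty\hh$.

The components of $M\cap\{t=0\}$ are called \emph{folds}. They divide $M$ into two simply connected halves $M^-$ and $M^+$. Each fold joins the endpoints of a \emph{gap}, that is, of a complementary arc of the limit set, and every gap arises in this way. By (i), a fold lies on the gap side of the geodesic with the same endpoints, at a positive distance from it.

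\section{Proper Realization Theorem}

Connected sums of constant mean curvature surfaces of $\R^3$ at points of tangency were constructed by Mazzeo, Pacard and Pollack~\cite{MPP}. We use a version of this construction that can be repeated indefinitely. Its basic step joins two ends of a surface by a chain of copies of $M$ running close to $\partial_\infty\hh$.

\begin{theorem}\label{proper}
An open orientable surface $X$ is diffeomorphic to a properly embedded $H$-surface in $\mathcal S_L$ if and only if it has no annular end.
\end{theorem}

\begin{proof}
Necessity is the Slab Theorem of~\cite{HMR}. We prove sufficiency.

A \emph{copy} is the image of $M$ under an isometry of $\hh$. A \emph{branch} is one of the two parts into which a boundary circle of a tile divides a copy. The \emph{limit set} of a subset of $\hr$ is the set of accumulation points of its projection in $\partial_\infty\hh$.

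We consider properly immersed $H$-surfaces $\Sigma$, possibly disconnected, that are symmetric with respect to $\{t=0\}$ and have the following form outside a compact set. They consist of finitely many normal graphs, over branches with pairwise disjoint limit sets, of functions that tend to zero at infinity with all their derivatives. On such a surface let $\cX$ and $\cY$ be the spaces of even functions in $W^{2,2}\cap C^{2,\alpha}$ and in $L^2\cap C^\alpha$. Let $\cK$ be the space of smooth even functions that agree, on each of these graphs and outside a compact set, with the normal component of a Killing field of $\hh$. We call $\Sigma$ \emph{admissible} if
\[
\cL(\cX+\cK)=\cY .
\]
Every copy is admissible, because strict stability makes $\cL:\cX\to\cY$ invertible.

\begin{claim}\label{neck}
Let $\Sigma$ be admissible, and embedded except at finitely many points $p_j\in\{t=0\}$. Assume that at each $p_j$ two sheets touch, with opposite normals and positive definite second fundamental forms. Assume also that for each $j$ there is a Jacobi field in $\cX+\cK$ whose two values at $p_i$ add up to $\delta_{ij}$ for all $i$. Then the contact points can be replaced by small necks so as to give embedded admissible surfaces. These converge to $\Sigma$ smoothly on compact sets away from the $p_j$, and uniformly for the Euclidean distance of the disc model.
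\end{claim}

\emph{Approximate solution.} Take normal coordinates $(y,z)\in\R^2\times\R$ at $p_j$, with $z$ in the normal direction and $y_2=t$, and put $r=|y|$. The two sheets are graphs $z=u_\pm(y)$ with $\pm u_\pm\asymp r^2$. Fix a small $r_0$. For $\ve\ll r_0$, let $\Sigma_\ve$ be obtained by replacing the sheets with
\[
z=\eta_1(r/\ve)\,u_\pm(y)\pm\eta_2(r)\,\ve\operatorname{arccosh}(r/\ve),\qquad r\ge\ve .
\]
Here $\eta_1$ passes from $0$ to $1$ on $[2,3]$, and $\eta_2$ passes from $1$ to $0$ on $[2r_0,3r_0]$.

Near the necks we use scale invariant H\"older norms, with weight $r^{3/2}$ in $\cX$ and weight $r^{-1/2}$ in $\cY$. In these norms~\eqref{quad} holds uniformly in $\ve$, since the quadratic terms have size $r^{-1}(r^{1/2})^2\le r^{-1/2}$. The sheets have mean curvature $H$, the catenoid is minimal for the Euclidean metric, and $\nabla u_\pm=O(r)$. Hence $\cH(0)-h=O(\ve/r+\ve|\log\ve|)$ for $r\le3r_0$, and this error has norm $O(\sqrt\ve)$.

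We also allow a finite-dimensional family of symmetric deformations, with parameter $\tau$. Each end graph, outside a large compact set, is moved by an isometry of $\hh$ close to the identity. So is a fixed neighborhood of each $p_j$, both sheets together. We interpolate on a compact set disjoint from the regions $r\le3r_0$. Let $k_\tau\in\cK$ be the normal component on $\Sigma$ of the corresponding variation field. The linearized equation on $\Sigma_\ve$ is
\begin{equation}\label{linear}
\cL_\ve f+\cL k_\tau=F ,
\end{equation}
where $\cL k_\tau$ is supported in the interpolation region.

\emph{The linear problem on $\Sigma$.} Given $F\in\cY$, we can solve $\cL(f+k_\tau)=F$ with $f\in\cX$ vanishing to first order at every $p_j$ on both sheets. Indeed, admissibility gives a solution. By adding the given Jacobi fields, we make the two values at each $p_j$ add up to zero. The even $1$-jets on the two sheets with this property form a space of dimension three, and the Killing fields of $\hh$ span it. To see this, note that the translation in the direction $z$ changes $u_+(0)$ and $u_-(0)$ equally, the rotation about $p_j$ changes their slopes equally, and the translation in the direction $y_1$ changes their slopes by the different amounts $-\partial_{1}^2u_\pm(0)$. The remaining jet can thus be absorbed in $\tau$. Only finitely many conditions are involved, and $\cL:\cX\to\cY$ is Fredholm since the ends are strictly stable. So $(f,\tau)$ can be chosen to depend linearly and boundedly on $F$.

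\emph{The linear problem on $\Sigma_\ve$.} On the catenoid, with $r=\ve\cosh s$, the Jacobi operator is $r^{-2}(\partial_s^2+\partial_\theta^2+2\cosh^{-2}s)$. The operator in parentheses has a bounded right inverse in the H\"older spaces on $\R\times\mathbb S^1$ with weight $\cosh^\delta s$, for $1<\delta<2$; see~\cite{MP}. We take $\delta=\frac32$. For $r\le2r_0$, $\cL_\ve$ differs from the operator of the catenoid by $O(r_0)$ in operator norm. So we can solve $\cL_\ve f_1=F$ for $r\le r_0$, with $f_1$ supported in $r\le2r_0$ and $\|f_1\|\le C\|F\|$.

The remainder $F-\cL_\ve f_1$ vanishes for $r\le r_0$, and we regard it as a function on $\Sigma$. Let $(f_2,\tau)$ be the corresponding solution on $\Sigma$. Near $p_j$ the function $f_2$ is a Jacobi field vanishing to first order, so $f_2=O(r^2)\|F\|$ in scale invariant norms. Then $f_1+\eta_1(r/\ve)f_2$ and $\tau$ solve~\eqref{linear} up to an error $O(\ve/r+\ve|\log\ve|)\|F\|$ supported in $r\le3r_0$. The norm of this error is $O(\sqrt\ve)\|F\|$. Hence~\eqref{linear} has a right inverse bounded independently of $\ve$.

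\emph{Conclusion.} The contraction principle gives an $H$-surface with $\|f\|+|\tau|\le C\sqrt\ve$. The linearization at this solution is a small perturbation of~\eqref{linear}, so it is onto. By elliptic estimates $f$ tends to zero at infinity with all its derivatives. Thus the new surface is admissible.

Near a neck $|f|\le C\sqrt\ve\,r^{3/2}\le C\ve^{1/4}(\ve+r^2)$, while for $r\ge2\ve$ the two sheets of $\Sigma_\ve$ are at distance at least $c(\ve+r^2)$. So the necks are embedded. The ends remain embedded and disjoint, since $M$ has a uniform tubular neighborhood and their limit sets are disjoint. On the remaining compact part the perturbation is $C^1$-small. This proves Claim~\ref{neck}.

\begin{claim}\label{chain}
Let $\Sigma$ be embedded and admissible, and let $J$ be a gap of its limit set. There are copies $M_1,\dots,M_k$, with limit sets in $J$ and projecting into any prescribed neighborhood of $\overline J$ in the closed disc, such that $\Sigma\cup M_1\cup\dots\cup M_k$ satisfies the hypotheses of Claim~\ref{neck}. There is one contact point for each consecutive pair in the list $\Sigma,M_1,\dots,M_k,\Sigma$, and there are no others. The first and the last contact points are as close as we wish to the two endpoints of $J$.
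\end{claim}

Use the upper half-plane model, with $J=(0,1)$. Near each endpoint of $J$, the surface $\Sigma$ is asymptotic to a copy and is symmetric. So it is a bigraph there, and its projection is bounded on the side of $J$ by a curve with the properties in Proposition~\ref{block}(ii). This curve stays on the gap side of the geodesic over $J$, at a positive distance from it, so it leans over $J$. Its curvature is less than that of a horocycle, so any horizontal tangency is a strict local maximum of the Euclidean height. Hence it has no horizontal tangent near the endpoint.

Take a copy for which $\infty$ lies in a gap. Let $B$ be the closed convex region of $\hh$ that is bounded by the corresponding fold and contains the projection of the copy. It is bounded in the Euclidean sense, and it overhangs both ends of its ideal arc. Let $d$ be the largest number for which $B$ meets $B+d$. These two regions have disjoint ideal arcs, and by strict convexity they touch at exactly one point.

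For small $\lambda>0$, slide $\lambda B+\mu$ to the left and to the right from the middle of $J$ until it first meets the projection of $\Sigma$. Say this happens at $\mu=\mu_-(\lambda)$ and $\mu=\mu_+(\lambda)$. Because of the overhang, it happens while the ideal arc is still compactly contained in $J$. Each contact is a single tangency of two strictly convex curves, near an endpoint of $J$. The common tangent is not horizontal, so sliding further produces an overlap. It follows that $\mu_\pm$ are continuous. Since $\mu_+-\mu_-\to1$ as $\lambda\to0$, there are arbitrarily small $\lambda$ with $\mu_+-\mu_-=(k-1)\lambda d$ for an integer $k\ge2$. Let $M_i$ be the copy corresponding to $\lambda B+\mu_-+(i-1)\lambda d$.

The union is admissible and has the required contact points. The two contact points of $M_i$ lie on the same fold. A complete curve of $\hh$ with curvature in $(0,1)$ has distinct normal geodesics at distinct points. So there is a Killing field of $\hh$ with arbitrary prescribed normal components at these two points. Its normal component on $M_i$, extended by zero to the other components, gives the required Jacobi fields. This proves Claim~\ref{chain}.

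\medskip

We refer to the application of Claims~\ref{chain} and~\ref{neck} as \emph{bridging} the gap $J$. If $\Sigma$ is connected, bridging increases the genus by one and adds finitely many Cantor sets of planar ends.

Let $\mathcal E$ be the space of ends of $X$, and $\mathcal E_\infty$ the closed subset of non-planar ends. By the classification of open surfaces~\cite{Ri}, $X$ is determined by its genus and the pair $(\mathcal E,\mathcal E_\infty)$. Call a nonempty open and closed subset of $\mathcal E$ \emph{planar} if it misses $\mathcal E_\infty$. Since $X$ has no annular end, every planar set is a Cantor set. If the genus $g$ is finite, it therefore suffices to start from $M$ and bridge $g$ times.

Suppose that the genus is infinite. Choose finite partitions $\mathcal P_0=\{\mathcal E\},\mathcal P_1,\dots$ of $\mathcal E$ into open and closed sets, each refining the previous one. We require that planar members are never subdivided, and that the diameters of the other members tend to zero. We construct connected embedded admissible surfaces $\Sigma_n$, compact subsurfaces $C_n\subset\Sigma_n$, and disjoint open arcs $I_A\subset\partial_\infty\hh$ for $A\in\mathcal P_n$, such that:
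\begin{itemize}
\item each component of $\Sigma_n\setminus C_n$ has its limit set in one of the arcs, and every arc occurs;
\item if $A$ is not planar, exactly one component $U_A$ corresponds to $I_A$.
\end{itemize}
We start with $\Sigma_0=M$, $C_0=\emptyset$, and the whole circle as $I_{\mathcal E}$.

Given $\Sigma_n$, cut each $I_A$ at points outside the limit set into arcs $I_{A'}$ that meet the limit set, one for each $A'\in\mathcal P_{n+1}$ contained in $A$. Choose $C_{n+1}$ to contain in its interior both $C_n$ and the part of $\Sigma_n$ over the disc of radius $n+1$ about a fixed origin. We take it so large that its complement consists of graphs over branches, each with limit set in a single arc $I_{A'}$, and with at least two of them for each arc.

Let $A'$ be non-planar. The limit sets of these graphs are disjoint and compact. Hence only finitely many gaps contained in $I_{A'}$ have their two endpoints on different graphs. We bridge all of these gaps, away from $C_{n+1}$ and from the disc of radius $n+1$. If the limit set in $I_{A'}$ is split into two nonempty closed sets, then some gap in $I_{A'}$ has an endpoint in each. So the graphs belonging to $I_{A'}$ merge into a single component $U_{A'}$. Moreover, if $A'\subset A\in\mathcal P_n$, the connected surface $U_A$ acquires at least one handle. Doing this for all non-planar $A'$ gives $\Sigma_{n+1}$. We identify $C_{n+1}$ with its perturbation.

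We make the perturbations so small that the following hold. The heights increase by less than $1$ in total. The limit sets stay in their arcs. The embeddings of each $C_n$ converge smoothly to an embedding. The complement of $C_n$ never comes over the disc of radius $n-1$. The limit $\bigcup C_n$ is then a properly embedded $H$-surface of infinite genus in our slab.

Each $A\in\mathcal P_n$ determines an open and closed set $\widehat A$ of ends of the limit, and these sets are nested in the same way as the sets $A$. If $A$ is planar, no gap in $I_A$ is ever bridged, so $\widehat A$ is a Cantor set of planar ends. A nested sequence of non-planar sets $A_n\in\mathcal P_n$ determines nested components $U_{A_n}$ of positive genus, hence exactly one end, which is non-planar. Choose a homeomorphism $A\to\widehat A$ for each planar member. Together with the correspondence just described, these give a homeomorphism from $\mathcal E$ onto the space of ends of the limit, carrying $\mathcal E_\infty$ onto the non-planar ends. So the limit is diffeomorphic to $X$.
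\end{proof}

\section{Complete Realization Theorem}

The planes of~\cite{CMT} are obtained by separating the sheets of the universal cover of an annulus. We do the same for coverings of $M$, using small Jacobi fields whose translates under the deck group are totally ordered. To control the nonlinear terms we need a positive Jacobi field that decays at infinity. We obtain it by combining an inequality of Ancona type~\cite{An} with a construction modeled on that of Patterson~\cite{Pa}.

\begin{theorem}\label{complete}
Every open orientable surface $X$ admits a complete, injective, stable immersion into $\mathcal S_L$ with constant mean curvature $H$ and bounded second fundamental form.
\end{theorem}

\begin{proof}
By strict stability, $-\cL$ has a minimal positive Green function $G$ on $M$. It is symmetric and $\Gamma$-invariant, and it is the kernel of the inverse of $-\cL$ on $L^2$. Fix $p_0$ in the interior of $D$. Put $w(1)=1$ and $w(x)=G(p_0,xp_0)$ for $x\in\Gamma\setminus\{1\}$. Then $w(x^{-1})=w(x)$, and by the Harnack inequality $w$ has comparable values on adjacent tiles. We also regard $w$ as a function on $M$, constant on each tile. Let $|x|$ denote the word length.

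\begin{claim}\label{decay}
The function $w$ decays exponentially in $|x|$. There are numbers $0<a<b<2a$ and smooth positive functions $\varphi,\psi$ on $M$ such that
\[
\cL\varphi=0,\quad\varphi\le Cw^a,\qquad \cL\psi\le-c\psi,\quad \psi\asymp w^b,\quad |\nabla\psi|+|\nabla^2\psi|\le C\psi .
\]
\end{claim}

We first show that
\begin{equation}\label{anc}
w(xy)\asymp w(x)w(y)\qquad\text{whenever the product }xy\text{ is reduced.}
\end{equation}
We may assume $|x|,|y|\ge2$. Consider the boundary circle of $xD$ that separates $xyp_0$ from $p_0$ and $xp_0$. On it the Harnack inequality gives $G(p_0,\cdot)\asymp w(x)\,G(xp_0,\cdot)$. By the maximum principle and the minimality of $G$, this persists on the whole side containing $xyp_0$. Evaluating at $xyp_0$ gives~\eqref{anc}.

Away from its pole $G(p_0,\cdot)$ is in $L^2$, so $\sum w(x)^2<\infty$. In particular $w\to0$, and~\eqref{anc} then gives $ce^{-C|x|}\le w(x)\le Ce^{-c|x|}$.

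Put $Z_n(\beta)=\sum_{|x|=n}w(x)^\beta$ for $\beta>0$. Any two reduced words can be joined into a reduced word by inserting one letter. Together with~\eqref{anc}, this gives $Z_{n+m}\asymp Z_nZ_m$. Hence
\[
Z_n(\beta)\asymp e^{nP(\beta)}
\]
for some number $P(\beta)$. The exponential bounds on $w$ show that $P$ is continuous and strictly decreasing. We have just seen that $P(2)<0$.

On the other hand $P(1)>0$. Indeed, $\nu$ is a Jacobi field that changes sign on the closed surface $M/\Gamma$. So the first eigenfunction of $M/\Gamma$ lifts to a function $\phi\asymp1$ on $M$ with $\cL\phi=\lambda\phi$ and $\lambda>0$. Let $\eta_n$ be a cutoff with uniformly bounded derivatives, equal to $1$ on the tiles with $|x|\le n$ and supported in those with $|x|\le n+1$. Then
\[
0<\phi(p_0)=-\int G(p_0,\cdot)\,\cL(\eta_n\phi)\le-c\sum_{k\le n}Z_k(1)+CZ_{n+1}(1).
\]
So the sums $\sum_{k\le n}Z_k(1)$ grow exponentially, as asserted.

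Let $a\in(0,1)$ satisfy $P(1+a)=0$, and fix $b$ with $a<b<\min\{1,2a\}$. Given $x,y\in\Gamma$, write $x=zx'$ and $y=zy'$, where $z$ is their longest common initial word. For $\beta\in\{a,b\}$, \eqref{anc} gives
\[
w(x^{-1}y)\,w(y)^\beta\asymp w(x)^\beta\,w(x')^{1-\beta}\,w(y')^{1+\beta}.
\]
The sum of $w(x')^{1-\beta}$ over the final words $x'$ of $x$ is bounded. Also $Z_k(1+a)\asymp1$ and $\sum_kZ_k(1+b)<\infty$. Therefore
\[
\sum_{|y|=n}w(x^{-1}y)\,w(y)^a\le Cw(x)^a,\qquad\sum_{y\in\Gamma}w(x^{-1}y)\,w(y)^b\le Cw(x)^b .
\]
The function $\sum_{|y|=n}w(y)^aG(\cdot,yp_0)$ takes the value $Z_n(1+a)\asymp1$ at $p_0$. By the first inequality, a subsequence converges as $n\to\infty$ to a Jacobi field $\varphi$ as required. Next let $\omega\asymp w^b$ be smooth with $|\nabla\omega|\le C\omega$, and put $\psi(p)=\int G(p,\cdot)\,\omega$. The second inequality gives $\psi\asymp w^b$. We have $\cL\psi=-\omega$, and the Schauder estimates bound the derivatives. This proves Claim~\ref{decay}.

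\medskip

Let $\wM$ be the universal cover of $M$ and $F$ its deck group. We lift $w,\varphi,\psi$ to $\wM$.

\begin{claim}\label{nonlin}
For every small $\ve>0$ there is an $F$-equivariant map $v\mapsto f_v$, defined on the Jacobi fields of $\wM$ with $|v|\le\varphi$, such that $\cH(f_v)=h$ and $\|f_v\|_{C^{2,\alpha}}\le C\ve$. If $v>v'$ everywhere, then $f_v>f_{v'}$ everywhere.
\end{claim}

Let $\cL'$ be a linear operator whose coefficients are uniformly close to those of $\cL$. Then
\begin{equation}\label{mp}
\cL'f\le0\ \text{ and }\ f\ge-C\psi\quad\Longrightarrow\quad f\ge0 .
\end{equation}
To see this, take a proper function $d\ge0$ on $\wM$ with bounded gradient and Hessian. For small $\delta>0$ we have $\cL'(e^{\delta d}\psi)<0$. If $f$ were negative somewhere, then $f/(e^{\delta d}\psi)$ would attain a negative minimum, and at that point $\cL'f>0$.

Let $C^{k,\alpha}_\beta$ be the space with norm $\sup_pw(p)^{-\beta}\|f\|_{C^{k,\alpha}(B(p,1))}$. The operator $\cL:C^{2,\alpha}_b\to C^{\alpha}_b$ is injective by~\eqref{mp}. It is onto, as we see by solving Dirichlet problems on an exhaustion with multiples of $\psi$ as barriers.

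The fields $v$ are uniformly bounded in $C^{2,\alpha}_a$, and $w^{2a}\le Cw^b\le Cw^a$. So by~\eqref{quad}, the map $u\mapsto-\cL^{-1}Q(\ve v+u)$ is a contraction of the ball of radius $\ve$ in $C^{2,\alpha}_b$. Let $u_v$ be its fixed point, and put $f_v=\ve v+u_v$. Equivariance follows from uniqueness.

Suppose $v>v'$. The difference $f_v-f_{v'}$ solves a linear equation $\cL'(f_v-f_{v'})=0$, with $\cL'$ within $C\ve$ of $\cL$. It is bounded below by $-C\psi$, so it is nonnegative by~\eqref{mp}. If it had a zero, it would vanish identically by the strong maximum principle. Then $v-v'$ would be a nonzero Jacobi field in $C^{2,\alpha}_b$, which is impossible. This proves Claim~\ref{nonlin}.

\medskip

Enumerate the folds of $M$ as $\gamma_0,\gamma_1,\dots$. The complement of $\bigcup_{i\ge1}\gamma_i$ is simply connected, so $F$ is free on generators $e_1,e_2,\dots$. The lifts of this complement are indexed by $g\in F$, and crossing a lift of $\gamma_i$ from $M^-$ to $M^+$ leads from $g$ to $ge_i$. Let $F_n$ be the free group on $e_1,\dots,e_n$, and let $\pi_n:F\to F_n$ send the other generators to $1$. A subset of $F$ has \emph{level $n$} if it is a union of fibers of $\pi_n$. It then also has every higher level.

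\begin{claim}\label{measure}
To each set $E\subset F$ of finite level we can assign a Jacobi field $u_E$ on $\wM$, with $u_F=\varphi$, $u_{gE}=u_E\circ g^{-1}$, and $u_E>0$ for $E\ne\emptyset$. The assignment is countably additive on the sets of each fixed level.
\end{claim}

Choose disjoint collars of the folds, invariantly under $\Gamma$. Let $(\theta_g)_{g\in F}$ be an equivariant partition of unity on $\wM$ with uniformly bounded derivatives, obtained by smoothing the characteristic functions of the lifts across these collars. Put $\theta_E=\sum_{g\in E}\theta_g$.

Suppose $E$ has level $n$. For $i>n$, the elements $g$ and $ge_i$ are both in $E$ or both outside $E$. So $\theta_E$ is locally constant except over the union $V_n$ of the collars of $\gamma_1,\dots,\gamma_n$, and
\[
|\cL(\theta_E\varphi)|\le Cw^a\mathbf 1_{V_n}.
\]
Each fold is invariant under a cyclic subgroup of $\Gamma$, with compact quotient. Since $w$ decays exponentially, $\int_{V_n}w^a<\infty$ on $M$. Thus $w^a\mathbf 1_{V_n}$ has a finite Green potential on $M$. Let $\widetilde G$ be the minimal Green operator of $-\cL$ on $\wM$. The potential $s_n=\widetilde G(w^a\mathbf 1_{V_n})$ is bounded by the lift of the previous one, so it is finite too. We define
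\[
u_E=\theta_E\varphi+\widetilde G\big(\cL(\theta_E\varphi)\big).
\]

This is a Jacobi field which does not depend on $n$, and $u_F=\varphi$ and equivariance are clear. At each point at most two of the $\theta_g$ are nonzero, so countable additivity follows from dominated convergence. We have $u_E\ge-Cs_n$. Let $\widetilde G_k$ be the Green operators of an exhaustion of $\wM$. The maximum principle on the $k$-th domain improves this bound to $u_E\ge-C\big(s_n-\widetilde G_k(w^a\mathbf 1_{V_n})\big)$, and letting $k\to\infty$ gives $u_E\ge0$. Finally, the fields assigned to the fibers of $\pi_n$ are translates of each other and add up to $\varphi$. So none of them vanishes identically, and all are positive. This proves Claim~\ref{measure}.

\begin{claim}\label{group}
There is a subgroup $K\subset F$, contained in the subgroup generated by the $e_i$ with $i$ even, such that:
\begin{enumerate}
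\item[(a)] $K\backslash\wM$ is diffeomorphic to $X$;
\item[(b)] $K=\bigcap_n\pi_n^{-1}(K_n)$, where $K_n=\pi_n(K)$;
\item[(c)] the sets $F_n/K_n$ carry $F$-invariant total orders for which the projections $F_{n+1}/K_{n+1}\to F_n/K_n$ are non-decreasing.
\end{enumerate}
\end{claim}

The surface $X$ is obtained from a disc by successively adding collars and bands (see~\cite{FMM}). Hence it is the open thickening of a connected, locally finite graph with a cyclic order of the edges at each vertex. Each band gives an edge, and local finiteness is achieved by attaching it to new pendant edges running through the last collar. For the plane we take a single vertex.

Subdivide each edge once, and call the resulting graph $R$. The old vertices are \emph{lower} and the new ones are \emph{upper}. Label the edges of $R$ by distinct positive even integers. We can do this so that the cyclic order at each lower vertex is the order in which the corresponding folds surround $M^-$. There is no condition at the upper vertices, which have valence two.

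Take one copy of $M^-$ for each lower vertex and one copy of $M^+$ for each upper vertex. For each edge with label $i$, glue the two corresponding pieces along $\gamma_i$. Along each remaining boundary line, attach the appropriate one of the two half-planes into which a lift of that line divides $\wM$. The result is a covering of $M$. Attaching half-planes along boundary lines only adds collars, so this covering is the open thickening of $R$. Its group $K$ consists of the words read along closed paths of $R$ at a fixed lower vertex. Here an edge with label $i$ reads $e_i$ upwards and $e_i^{-1}$ downwards. This proves (a).

The group $K_n$ is read in the same way from the finite graph $R_n$ obtained by contracting all edges with labels greater than $n$. Since the labels are distinct, a reduced word lies in $K$ exactly when it labels a closed path at the base vertex of $R$, and likewise for $K_n$ and $R_n$. By local finiteness, any given ball about the base vertex is the same in $R$ and in $R_n$ when $n$ is large. This proves (b).

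Choose a spanning tree of $R_n$. Each remaining edge, with label $i$ say, gives a generator $g'e_ig''$ of $K_n$, where $g',g''$ involve only labels of the tree. Replacing these $e_i$ by the words $g'e_ig''$ gives another basis of $F_n$. So there is a retraction $F_n\to K_n$, and its kernel is in bijection with $F_n/K_n$. Under this bijection the kernel acts by left translations and $K_n$ acts by conjugation. Free groups have total orders invariant under multiplication on both sides~\cite{CR}. The restriction of such an order to the kernel is thus an invariant order on $F_n/K_n$. Finally we modify these orders inductively: we compare two elements first by their projections to $F_{n-1}/K_{n-1}$, and use the order just defined only when the projections agree. This proves (c) and Claim~\ref{group}.

\medskip

Write $[g]_n$ for the class of $g\in F$ in $F_n/K_n$. The sets
\[
E(g,n)=\{g'\in F:[g']_n<[g]_n\}
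\]
have level $n$ and increase with $n$. By Claim~\ref{measure} and the Harnack inequality, $v_g=\lim_nu_{E(g,n)}$ is a Jacobi field with $0\le v_g\le\varphi$. It depends only on the coset $gK$, and $v_g=v_1\circ g^{-1}$. In particular $v_1$ is $K$-invariant.

Let $g\notin K$. By (b), $[g]_n\ne[1]_n$ for some $n$. Suppose first that $[g]_n>[1]_n$, and take an odd $m>n$. Since $e_m\notin K_m$, one of the two elements $e=e_m^{\pm1}$ satisfies $[e]_m>[1]_m$. As $[e]_n=[1]_n$, we get
\[
[1]_m<[e]_m<[g]_m .
\]
So the fiber $E$ of $\pi_m$ through $e$ lies in $E(g,k)\setminus E(1,k)$ for all $k\ge m$. Since $E(1,k)\subset E(g,k)$, it follows that $v_g\ge v_1+u_E>v_1$. If instead $[g]_n<[1]_n$, the same argument applied to $g^{-1}$ gives $v_g<v_1$.

Let $f=f_{v_1}$ be given by Claim~\ref{nonlin}. It is $K$-invariant, and $f\circ g^{-1}-f$ has no zeros when $g\notin K$. Since $M/\Gamma$ is closed and embedded, $M$ has an embedded tubular neighborhood of fixed width less than $1$. For small $\ve$ the normal graph of $f$ lies in this neighborhood, and it defines an immersion of $X=K\backslash\wM$ into our slab with constant mean curvature $H$.

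This immersion is injective. Points over different points of $M$ lie on disjoint normal segments, and different points over the same point of $M$ have different values of $f$. Since $\|f\|_{C^{2,\alpha}}\le C\ve$, the induced metric is complete and the second fundamental form is bounded. For the same reason the Jacobi operator $\cL'$ of the immersion is close to $\cL$, so $\cL'\psi<0$. The existence of a positive supersolution implies stability.
\end{proof}

\end{document}
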